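\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{uw}{Remark}[section]
\newcommand{\T}{\mathbb{T}}

\title{Convolution singularity and joining primeness: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ku\l{}aga-Przymus and Parreau proved that the convolution singularity property CS($n$) implies the joining primeness property JP($n-1$), and deduced that the classes JP($n$) increase strictly. We give short proofs of both results. The first follows from the observation that, in an ergodic joining, the sets of coordinates carrying a non-zero correlation are closed under unions. For the second, a pigeonhole argument replaces the computation of spectral multiplicities. It shows that $\sigma^{\ast k}$ has the CS($k+1$) property as soon as $V_\sigma^{\odot 2k}$ has simple spectrum, which is more than the original argument gives. We also shorten the proof, and weaken the hypothesis, of their criterion for disjointness from JP($n$) systems.
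\end{abstract}

\tableofcontents

\section{Introduction}
One way to show that two systems are disjoint in the sense of Furstenberg~\cite{Fu} is to check that one of them splits into many independent pieces, while the other can be joined to only a few such pieces at a time. The latter condition was made precise by Lema\'nczyk, Parreau and Roy~\cite{LPR} under the name of \emph{joining primeness of order $n$} (JP($n$)). Its spectral counterpart, \emph{convolution singularity of order $n$} (CS($n$)), asks that the maximal spectral type be singular to all $n$-fold convolutions of continuous measures. Our subject is the theorem of Ku\l{}aga-Przymus and Parreau~\cite{KP} that CS($n$) implies JP($n-1$), together with the examples which turn it into a proof that JP($n-1$)$\subsetneq$JP($n$).

The implication was obtained for $n=2$ in~\cite{LPR} and for all $n$ in~\cite{KP}, by the same method. One reduces to products of exactly $n$ systems, expands the Markov operator of the joining by inclusion--exclusion, identifies the terms as relatively independent extensions, checks that they are ergodic, and appeals to the uniqueness of the ergodic decomposition. The proof in Section~\ref{s:jp} has none of these steps. We multiply two test functions, shift one of them in time and take the average. This identifies the coordinates on which the joining depends, and CS($n$) bounds their number. That section can be read independently of Section~\ref{s:cs}.

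The examples account for most of the work in~\cite{KP}. They are Cartesian powers of an automorphism whose reduced maximal spectral type $\sigma$ has all $V_\sigma^{\odot r}$ of simple spectrum, and the difficulty is to show that $\sigma^{\ast k}$ is then CS($k+1$). The case $k=1$ is credited in~\cite{LPR,KP} to Parreau and Roy. For general $k$, the proof in~\cite{KP} computes the multiplicity of $V_{\sigma^{\ast k}}^{\otimes m}$ from the action of a subgroup of the symmetric group, obtains a competing lower bound by approximating a set with boxes, and compares the two as $m\to\infty$. From these arguments we keep the idea of exchanging factors between independent products. However, a single exchange will be enough, and the only counting left is that a set of $k$ points cannot meet $k+1$ disjoint sets. The strict inclusions follow in Section~\ref{s:strict}, where, as in~\cite{KP}, we quote from Ageev the existence of a suitable automorphism.

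Finally, JP($n$) systems are disjoint from ergodic infinitely divisible (ID) stationary processes~\cite{LPR,KP}; earlier results of this kind are surveyed in~\cite{LPR}. In Section~\ref{s:id} we derive the disjointness criterion of~\cite{KP} from Bessel's inequality and remove the rate of approximation from its hypothesis.

\section{Definitions}

\subsection{Spectral theory and tensor products}
Measures on the circle $\T=\{z\in\mathbb{C}\colon |z|=1\}$ are finite, positive and Borel, and \emph{continuous} means without atoms. Given a unitary operator $U$, the spectral measure $\sigma_f$ of a vector $f$ is defined by $\langle U^tf,f\rangle=\int z^t\,d\sigma_f$, $t\in\mathbb{Z}$. It is absolutely continuous with respect to the maximal spectral type of $U$. Vectors with mutually singular spectral measures are orthogonal. The spectrum is \emph{simple} if there is a cyclic vector.

Let $V_\sigma$ be multiplication by $z$ on $L^2(\T,\sigma)$. Its symmetric tensor power $V_\sigma^{\odot r}$ is multiplication by $C_r(z)=z_1\cdots z_r$ on the space of symmetric functions in $L^2(\T^r,\sigma^{\otimes r})$.

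Automorphisms act on standard probability spaces, and their spectral properties are those of the Koopman operator. The \emph{reduced} maximal spectral type is the one on functions of zero mean. If $S$ is weakly mixing on $(Y,\nu)$, this type is continuous, and for $g,g'\in L^2(\nu)$ of which at least one has zero mean,
\begin{equation}\label{e:wm}
\frac1N\sum_{t=1}^N\Bigl|\int g\cdot (g'\circ S^t)\,d\nu\Bigr|\longrightarrow 0 .
\end{equation}

\subsection{Convolution singularity}
\begin{df}[\cite{LPR,KP}]
A measure on $\T$ is CS($n$) if it is singular to $\eta_1\ast\dots\ast\eta_n$ whenever $\eta_1,\dots,\eta_n$ are continuous. An automorphism is CS($n$) if its maximal spectral type is.
\end{df}
Convolutions of continuous measures are continuous, so CS($n$) implies CS($m$) for $m\geq n$.

\subsection{Joinings and joining primeness}
A \emph{joining} of $(X,\mu,T)$ and $(Y,\nu,S)$ is a $T\times S$-invariant measure with marginals $\mu$ and $\nu$. We write $J(T,S)$ for the set of joinings and $J^e(T,S)$ for the ergodic ones. The systems are \emph{disjoint} if $\mu\otimes\nu$ is their only joining.

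\begin{df}[\cite{LPR}]
An ergodic automorphism $T$ of $(X,\mu)$ is JP($n$) if, given weakly mixing systems $(Y_i,\nu_i,S_i)$, $1\leq i\leq k$, each $\lambda\in J^e(T,S_1\times\dots\times S_k)$ has the form
\begin{equation}\label{e:split}
\lambda=\lambda_{X,Y_I}\otimes\bigotimes_{i\notin I}\nu_i
\end{equation}
for some $I\subset\{1,\dots,k\}$ with $\#I\leq n$. Here $Y_I=\prod_{i\in I}Y_i$, and $\lambda_{X,Y_I}$ is the marginal of $\lambda$ on $X\times Y_I$.
\end{df}
Formula~\eqref{e:split} remains true when $I$ is enlarged, so for $k\geq n$ one may require $\#I=n$.

\section{CS($k+1$) from simplicity of one symmetric power}\label{s:cs}
We begin with the well-known meaning of spectral simplicity for symmetric powers: a typical product determines its factors. The passage from $r$ to $j$ below is the Fubini argument of~\cite[Lemma~3.4]{KP}.

\begin{lm}\label{l:factors}
Let $\sigma$ be a continuous probability measure such that $V_\sigma^{\odot r}$ has simple spectrum. For $1\leq j\leq r$ there is a Borel map $D_j$ from $\T$ to the finite subsets of $\T$ such that
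\[
D_j(z_1\cdots z_j)=\{z_1,\dots,z_j\}\quad\text{for $\sigma^{\otimes j}$-almost every $z$.}
\]
\end{lm}
\begin{proof}
Let $\varphi$ be a cyclic vector. Every symmetric $h\in L^2(\sigma^{\otimes r})$ is an almost everywhere limit of functions $p(C_r)\varphi$, with $p$ a trigonometric polynomial. Hence $\varphi\neq0$ almost everywhere and, up to null sets, $h/\varphi$ and $1/\varphi$ are Borel functions of $C_r$. So is their quotient $h$. Order $\T$ by argument and take for $h$ the $l$-th smallest coordinate, $1\leq l\leq r$. This gives $D_r$.

For $j<r$, fix $w\in\T^{r-j}$ such that the identity for $D_r$ holds at $(z,w)$ for almost every $z\in\T^j$. As $\sigma$ is continuous, we can take
\[
D_j(s)=D_r(sw_1\cdots w_{r-j})\setminus\{w_1,\dots,w_{r-j}\}.\qedhere
\]
\end{proof}

\begin{tw}\label{t:cs}
Let $\sigma$ be a continuous measure on $\T$ and let $k\geq1$. If $V_\sigma^{\odot r}$ has simple spectrum for some $r\geq 2k$, then $\sigma^{\ast k}$ is CS($k+1$).
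\end{tw}
\begin{proof}
Normalize $\sigma$ and write $D=D_k$. Call $(s,t)\in\T^2$ \emph{good} if $D(s)$ and $D(t)$ are disjoint $k$-element sets, with products $s$ and $t$ respectively, and
\[
D(s)\cup D(t)=D_{2k}(st).
\]
By Lemma~\ref{l:factors} and the continuity of $\sigma$, almost every pair is good with respect to $\sigma^{\ast k}\otimes\sigma^{\ast k}$.

Let $n=k+1$ and suppose that $\sigma^{\ast k}\not\perp\eta=\eta_1\ast\dots\ast\eta_n$, where the $\eta_i$ are continuous probability measures. Choose a Borel set $A$ with $\eta(A)>0$ and $\eta|_A\ll\sigma^{\ast k}$. Removing a null set, we may assume that $\#D(s)=k$ on $A$. Then
\begin{equation}\label{e:good}
\begin{array}{l}
\text{two independent random variables of law $\eta$ form a good pair}\\
\text{almost surely on the event that both belong to $A$.}
\end{array}
\end{equation}
Thus independent products give disjoint sets. We claim that products with one common factor give intersecting sets.

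\medskip\noindent
\emph{Claim. Fix $i$ and let $a,u,v$ be independent, where $a$ has law $\eta_i$ and each of $u,v$ has as its law the convolution of the $\eta_j$, $j\neq i$. Then $D(au)\cap D(av)\neq\emptyset$ almost surely on the event $\{au,av\in A\}$.}

\smallskip
Let $B$ be the set of triples for which $au,av\in A$ and $D(au)\cap D(av)=\emptyset$, and suppose that it has probability $q>0$. Take $b$ of law $\eta_i$, independent of $(a,u,v)$. Conditioning on $(u,v)$ and using the Cauchy--Schwarz inequality, we see that $(a,u,v)$ and $(b,u,v)$ both lie in $B$ with probability at least $q^2$. Almost surely on this event, the pairs $(au,bv)$ and $(av,bu)$ are good by~\eqref{e:good}. They have the same product, so
\[
D(au)\cup D(bv)=D(av)\cup D(bu).
\]
Since $D(au)$ misses $D(av)$, it is contained in $D(bu)$, and hence equal to it. Taking products gives $a=b$. This has probability zero because $\eta_i$ is continuous, and the claim is proved.

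\medskip
Now take an $n\times n$ matrix of independent random variables $\xi_{ij}$, with $\xi_{ij}$ of law $\eta_j$. Let $s_i$ be the product of the $i$-th row and let $s$ be the product of the diagonal. All of them have law $\eta$, the $s_i$ are independent, and $(s,s_i)$ is a pair $(au,av)$ as in the claim, with $a=\xi_{ii}$. The variable
\[
p_i=\mathbb{P}(s_i\in A\mid\xi_{ii})=\mathbb{P}(s\in A\mid\xi_{ii})
\]
is almost surely positive on $\{s\in A\}$. Conditioning on the diagonal, we get
\[
\mathbb{P}(s,s_1,\dots,s_n\in A)=\mathbb{E}\bigl(\mathbf{1}_A(s)\,p_1\cdots p_n\bigr)>0 .
\]
Almost surely on this event, the $k+1$ sets $D(s_i)$ are pairwise disjoint by~\eqref{e:good}, and each of them meets $D(s)$ by the claim. But $D(s)$ has only $k$ elements, a contradiction.
\end{proof}

\begin{uw}
Theorem~3.7 of~\cite{KP} states that $\sigma^{\ast k}$ is CS($n$) if $V_\sigma^{\odot mk}$ has simple spectrum and $(m!)^n>(mk)!/(k!)^m$. This is contained in Theorem~\ref{t:cs}. Indeed, the right-hand side counts the words in which each of $m$ letters occurs $k$ times. These include the $(m!)^k$ concatenations of $k$ permutations, so the inequality forces $m\geq2$ and $n\geq k+1$. For example, to show that $\sigma^{\ast3}$ is CS($4$), that inequality calls for the simplicity of $V_\sigma^{\odot15}$, whereas $V_\sigma^{\odot6}$ is enough.
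\end{uw}

\section{From CS($n$) to JP($n-1$)}\label{s:jp}
Let $(X,\mu,T)$ be ergodic, let $(Y_i,\nu_i,S_i)$, $1\leq i\leq k$, be weakly mixing, and fix $\lambda\in J^e(T,S_1\times\dots\times S_k)$. Put $W=T\times S_1\times\dots\times S_k$. For $I\subset\{1,\dots,k\}$, an \emph{$I$-tensor} is a function
\[
f(x)\prod_{i\in I}g_i(y_i),
\]
where $f$ and the $g_i$ are bounded real Borel functions and $\int g_i\,d\nu_i=0$ for $i\in I$. Call $I$ \emph{correlated} if some $I$-tensor has non-zero integral with respect to $\lambda$. The empty set is correlated.

\begin{lm}\label{l:union}
If $I$ and $J$ are correlated, then so is $I\cup J$.
\end{lm}
\begin{proof}
Take an $I$-tensor $F=f\prod_{i\in I}g_i$ and a $J$-tensor $F'=f'\prod_{i\in J}g'_i$ with non-zero integrals. Setting $g_i=1$ for $i\notin I$ and $g_i'=1$ for $i\notin J$, we have
\[
F\cdot(F'\circ W^t)=f\cdot(f'\circ T^t)\prod_{i\in I\cup J}g_i\cdot(g'_i\circ S_i^t).
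\]
Subtract from each factor $g_i\cdot(g'_i\circ S_i^t)$ its mean $c_i(t)$. The result is an $(I\cup J)$-tensor. As all the factors are uniformly bounded, the product has changed by at most $M\sum_i|c_i(t)|$, with $M$ independent of $t$. So if $I\cup J$ is not correlated, then
\[
\Bigl|\frac1N\sum_{t=1}^N\int F\cdot(F'\circ W^t)\,d\lambda\Bigr|\leq M\sum_{i\in I\cup J}\frac1N\sum_{t=1}^N|c_i(t)| .
\]
The right-hand side tends to $0$ by~\eqref{e:wm}. By ergodicity, the left-hand side tends to $|\int F\,d\lambda\int F'\,d\lambda|>0$, a contradiction.
\end{proof}

\begin{tw}[{\cite[Theorem~4.3]{KP}}]\label{t:jp}
For $n\geq2$, every ergodic CS($n$) automorphism is JP($n-1$).
\end{tw}
\begin{proof}
Let $T$ be CS($n$) and let $\lambda$ be as above. By Lemma~\ref{l:union} there is a correlated set $I$ containing all the others. The two sides of~\eqref{e:split} give the same integral to every $J$-tensor: for $J\subset I$ because they have the same marginal on $X\times Y_I$, and for $J\not\subset I$ because both integrals vanish. Every product of bounded real functions of the separate coordinates is a sum of such tensors, as one sees by splitting each function of $y_i$ into a constant and a function of zero mean. Hence~\eqref{e:split} holds.

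Since $I$ is correlated, $\int fG\,d\lambda\neq0$ for some $f$ on $X$ and some $G=\prod_{i\in I}g_i$ with the $g_i$ of zero mean. Therefore $\sigma_f\not\perp\sigma_G$. The coordinates $y_i$ are independent, so $\sigma_G$ is the convolution of the continuous measures $\sigma_{g_i}$, $i\in I$. By CS($n$), we get $\#I\leq n-1$.
\end{proof}

\section{JP($n-1$)$\neq$JP($n$)}\label{s:strict}
\begin{wn}\label{c:powers}
Let $n\geq1$ and let $T$ be a non-trivial weakly mixing automorphism with reduced maximal spectral type $\sigma$. If $V_\sigma^{\odot 2n}$ has simple spectrum, then $T^{\times n}$ is CS($n+1$) and JP($n$). For $n\geq2$ it is not JP($n-1$).
\end{wn}
\begin{proof}
The automorphism $T^{\times n}$ is ergodic, with maximal spectral type $\delta_1+\sum_{k=1}^n\sigma^{\ast k}$. The atom is singular to every continuous measure, and the other summands are CS($n+1$) by Theorem~\ref{t:cs} with $r=2n$. Theorem~\ref{t:jp} now gives JP($n$). In the diagonal joining of $T^{\times n}$ with $T\times\dots\times T$, each of the $n$ coordinates of the second system is a non-constant function of the first system. None is independent of it, so~\eqref{e:split} requires $\#I=n$.
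\end{proof}

Ageev proved that a typical automorphism~\cite{Ag1}, and also the Chacon automorphism~\cite{Ag2}, has $V_\sigma^{\odot r}$ of simple spectrum for every $r$. These automorphisms are weakly mixing, so we recover the following.

\begin{wn}[{\cite[Corollaries~5.2 and~5.3]{KP}}]
For $n\geq2$ we have JP($n-1$)$\subsetneq$JP($n$). The $n$-th Cartesian power of a typical automorphism belongs to the difference.
\end{wn}

\section{Disjointness of JP($n$) systems from ID systems}\label{s:id}
Let $L^2_{sym}(Y^k)$ be the space of symmetric functions in $L^2(Y^k,\nu^{\otimes k})$. The next criterion is proved in~\cite[Proposition~6.3]{KP}, following the case $n=1$ in~\cite[Proposition~5]{LPR}, under the assumption that the distances below are $o(k_j^{-n/2})$. Our use of Bessel's inequality extends a step, for two coordinates, in the proof of~\cite[Proposition~7]{LPR}.

\begin{pr}\label{p:sym}
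Let $T$ act on $(X,\mu)$. Suppose that for every $g\in L^2(\mu)$ one can realize $T$ as a factor of systems $S_j^{\times k_j}$, with $(Y_j,\nu_j,S_j)$ weakly mixing and $k_j\to\infty$, so that
\[
\operatorname{dist}\bigl(g,L^2_{sym}(Y_j^{k_j})\bigr)\longrightarrow0 .
\]
Then $T$ is disjoint from all JP($n$) automorphisms, for every $n\geq1$.
\end{pr}
\begin{proof}
Let $(Z,\rho,R)$ be JP($n$), let $\lambda_0\in J(R,T)$, and let $f\in L^2(\rho)$ be real with zero mean. We must show that $g=\mathbb{E}_{\lambda_0}(f\mid X)$ vanishes. Take one of the systems $S^{\times k}$ provided for $g$, with $k\geq n$, and let $h$ be the projection of $g$ on $L^2_{sym}(Y^k)$. It has zero mean. Extend $\lambda_0$ to $\hat\lambda\in J(R,S^{\times k})$ by making $Z$ and $Y^k$ conditionally independent given $X$. Then
\[
\int fh\,d\hat\lambda=\langle g,h\rangle=\|h\|^2 .
\]

By symmetry, the projections $h_I=\mathbb{E}(h\mid Y_I)$ with $\#I=n$ all have the same norm. For disjoint sets $I$ they are orthogonal, so Bessel's inequality gives $\lfloor k/n\rfloor\|h_I\|^2\leq\|h\|^2$. Every $\lambda\in J^e(R,S^{\times k})$ satisfies~\eqref{e:split} for some such $I$, whence
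\[
\int fh\,d\lambda=\int fh_I\,d\lambda\leq\lfloor k/n\rfloor^{-1/2}\|f\|\,\|h\| .
\]
Since $R$ and $S^{\times k}$ are ergodic, $\hat\lambda$ is an average of ergodic joinings and obeys the same bound. Thus $\|h\|\leq\lfloor k/n\rfloor^{-1/2}\|f\|$. Along the given sequence both $\|h\|$ and $\|g-h\|$ tend to zero, so $g=0$.
\end{proof}

A stationary process with law $P$ on $\mathbb{R}^{\mathbb{Z}}$ is ID if for every $k$ we have $P=P_k^{\ast k}$ for some probability measure $P_k$. We use the known fact that, when $P$ is ergodic, each $P_k$ is shift-invariant and weakly mixing (see~\cite{RZ} and~\cite[Section~3]{LPR}).

\begin{wn}[{\cite[Corollaries~6.2 and~6.4]{KP}}]
If some non-zero power of $R$ is JP($n$), then $R$ is disjoint from every system generated by an ergodic stationary ID process.
\end{wn}
\begin{proof}
Let $T$ and $S_k$ be the shifts with measures $P$ and $P_k$. Addition of $k$ sequences is a symmetric factor map from $S_k^{\times k}$ onto $T$. So for every $m\neq0$ the automorphism $T^m$ satisfies the hypothesis of Proposition~\ref{p:sym}, with all distances equal to zero. It remains to note that $J(R,T)\subset J(R^m,T^m)$.
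\end{proof}

\end{document}
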